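\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{teo}{Theorem}
\newtheorem{lma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Hsu--Robbins--Erd\H{o}s strong law\\ in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahlberg showed that the probabilities of linear order deviations in
first-passage percolation are summable against a polynomial weight exactly
when the least of $2d$ edge weights has the corresponding moment. We give a
short and elementary proof, for all exponents and all dimensions $d\ge2$. Each
vertex is moved to a corner of the lightest among a fixed number of cube
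surfaces around it. This one local operation replaces the percolation shells
and the regeneration theory of the original proof. The only fact about the
model that we assume is the existence of the time constant.
\end{abstract}

\section{Introduction}

Exponential bounds on large deviations in first-passage percolation go back to
Grimmett and Kesten~\cite{GK,K}. When the edge weights have heavy tails, such
bounds fail above the time constant, because the few edges at an endpoint can
delay every path. Ahlberg~\cite{A} proved that on the polynomial scale these
edges are the only obstruction. He deduced a counterpart of the theorem of
Hsu, Robbins and Erd\H{o}s~\cite{HR,E} on complete convergence, which sharpens
the shape theorem of Cox and Durrett~\cite{CD}. His estimates have since been
applied to rates of convergence toward the asymptotic shape~\cite{A2,DK}.
Related bounds have been obtained by other methods under stronger
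hypotheses~\cite{DK,N2}, but we know of no second proof of the strong law
itself. The purpose of this paper is to give a short one.

\subsection{The strong law}

Let $d\ge2$, and give the nearest-neighbor edges of $\Z^d$ i.i.d.\ weights
$\tau_e\in[0,\infty)$. The weight $T(\Gamma)$ of a path is the sum of its edge
weights, and the \emph{travel time} $T(y,z)$ is the infimum of $T(\Gamma)$
over paths from $y$ to $z$. For every weight distribution and every
$z\in\Z^d$ there is a finite constant $\mu(z)$, the \emph{time constant}, such
that
\begin{equation}\label{eq:mu}
T(0,nz)/n\to\mu(z)\qquad\text{in probability as }n\to\infty;
\end{equation}
see~\cite{CD,K}. Write $\|\cdot\|$ for the $\ell^1$-norm, and $Y$ for the least
weight among the $2d$ edges at the origin. The following is
\cite[Theorem~1]{A}.

\begin{teo}\label{teo:HRE}
Let $d\ge2$, $\alpha>0$ and $\eps>0$. Then $\E[Y^\alpha]<\infty$ if and only if
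\[
\sum_{z\in\Z^d\setminus\{0\}}\|z\|^{\alpha-d}\,
\Pr\bigl(|T(0,z)-\mu(z)|>\eps\|z\|\bigr)<\infty.
\]
\end{teo}

\subsection{Estimates for the two tails}

As in~\cite{A}, the strong law is obtained by summing one estimate for each
tail.

\begin{teo}\label{teo:below}
Suppose that $\E[Y^\alpha]<\infty$ for some $\alpha>0$, and let $\eps>0$. There
are $M<\infty$ and $\gamma>0$ such that
\[
\Pr\bigl(T(0,z)-\mu(z)<-\eps\|z\|\bigr)\le Me^{-\gamma\|z\|}
\qquad\text{for all }z\in\Z^d.
\]
\end{teo}

\begin{teo}\label{teo:above}
Suppose that $\E[Y^\alpha]<\infty$ for some $\alpha>0$, and let $\eps>0$ and
$q\ge1$. There is $M<\infty$ such that, for all $z\in\Z^d$ and all positive
$x\ge\|z\|$,
\[
\Pr\bigl(T(0,z)-\mu(z)>\eps x\bigr)\le M\,\Pr(Y>x/M)+Mx^{-q}.
\]
\end{teo}

Theorem~\ref{teo:above} is \cite[Theorem~4]{A}, the principal estimate of that
paper. Theorem~\ref{teo:below} holds even without the moment hypothesis
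\cite[Theorem~3]{A}. We do not reprove that extension, which
Theorem~\ref{teo:HRE} does not need.

The original proof treats the two tails with different tools. For the lower
tail it uses Kesten's percolation shells, his shape theorem without moments,
and an inequality of BK type. For the upper tail it constructs regeneration
times in cylinders, applies Wald's identities, shows that the time constants
of the cylinders converge to $\mu$, and then amplifies a bound of order $1/x$
by means of disjoint cylinders.

Here one construction serves for both tails. Around each vertex we place a
fixed number of translates of a cube, and keep the one whose surface is
lightest. The weight of this surface depends on finitely many edges and has as
many moments as we wish. Surfaces kept at neighboring vertices intersect, so
they can be strung together into paths; this bounds travel times from above.
Each surface also encloses its vertex, so that a long path from there must
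meet it; this bounds travel times from below. Beyond~\eqref{eq:mu}, we quote
only a classical moment inequality for sums of independent variables.

Several of the ideas have earlier sources. Surrounding vertices by light
shells is due to Cox and Durrett~\cite{CD} and Kesten~\cite{K}, whose shells
come from percolation and have unbounded size; see also Zhang~\cite{Z}. Travel
times between randomly displaced endpoints appear, for instance, in Cerf and
Th\'eret~\cite{CT}. Gaining moments by minimizing over many routes is basic to
both~\cite{CD} and~\cite{A}. Closest to our construction is that of
Nakajima~\cite[Section~2]{N1}, who bypasses a heavy edge along one of a growing
number of concentric cube surfaces. What we add is the observation that a
\emph{fixed} number of \emph{translated} cubes suffices, and gives shells that
are local and link up automatically. After that, the lower tail follows from a
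block argument in the tradition of~\cite{GK}. The upper tail follows by adding
localized travel times, as is done for light tails in~\cite{CZ,N2}, along a
finite net of directions, as in~\cite{A}.

\begin{remark}
It is asked in~\cite{A} whether the moment hypothesis of
Theorem~\ref{teo:above} can be dropped, and whether the term $Mx^{-q}$ can be
made exponentially small. Examples in the Appendix show that neither is
possible in general. They play no part in the proofs.
\end{remark}

For vectors, $|\cdot|$ denotes the $\ell^\infty$-norm. Constants may depend on
$d$, on the weight distribution and on parameters already fixed, but never on
$z$ or $x$, and $C$ may change from line to line. The shells are constructed in
Section~\ref{sec:shell}. Theorems~\ref{teo:below} and~\ref{teo:above} are
proved in Sections~\ref{sec:below} and~\ref{sec:above}, and
Theorem~\ref{teo:HRE} in Section~\ref{sec:HRE}.

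\section{Shells of bounded size}\label{sec:shell}

\subsection{Two standard facts}

By~\eqref{eq:mu} and the triangle inequality for $T$, the function $\mu$ is
subadditive, is invariant under the symmetries of $\Z^d$ that fix the origin,
and satisfies $\mu(nz)=n\mu(z)$ for integers $n\ge0$. Hence, with
$\kappa:=\mu(\ebf_1)$,
\begin{equation}\label{eq:norm}
\kappa|z|\le\mu(z)\le\kappa\|z\|.
\end{equation}
(For the first inequality, write $2z_i\ebf_i$ as the sum of $z$ and a symmetric
image of $z$.)

For $p\ge2$ and i.i.d.\ centered variables $\xi_i$, the Marcinkiewicz--Zygmund
inequality gives $\E|\xi_1+\dots+\xi_n|^p\le C_pn^{p/2}\E|\xi_1|^p$; see
\cite[Chapter~3]{G}. Suppose that $X_1,\dots,X_n$ have a common law with finite
$p$th moment, and that those whose indices lie in any one residue class modulo
$s$ are independent. Apply the inequality to each class, and then use the
inequalities of Minkowski and Markov. For $\delta>0$ this yields
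\begin{equation}\label{eq:sum}
\Pr\bigl(X_1+\dots+X_n>n\E[X_1]+\delta x\bigr)\le Cx^{-p/2}
\qquad\text{for all }x\ge n,
\end{equation}
where $C$ depends only on $p$, $s$, $\delta$ and the common law.

\subsection{The lightest cube}

Until the end of Section~\ref{sec:above} we assume that $\E[Y^\alpha]<\infty$.
Fix $q\ge1$ and put $p:=2(d+q)$. Take an integer $\nu>p/\alpha$ and put
$k:=2d^2\nu$. For $z\in\Z^d$ consider the $k$ cubes
\[
z+\{-j,\dots,k+1-j\}^d,\qquad j=1,\dots,k.
\]
They are translates of one another. Each contains $z$ and its neighbors, and
lies in the box $z+[-k,k]^d$. Let $N$ be the number of edges in this box.

The \emph{surface} of the $j$th cube consists of its vertices $v$ with
$v_i-z_i\in\{-j,k+1-j\}$ for some $i$. It is connected, because $d\ge2$. Its
\emph{weight} is the sum of $\tau_e$ over the edges with both ends in it. Let
$J$ be the index of the lightest surface, the smallest such index in case of a
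tie. We call this surface the \emph{shell} of $z$, denote its weight by $W(z)$,
and mark its corner $\hat z:=z-(J,\dots,J)$. Finally, set
\[
D(y,z):=T(\hat y,\hat z).
\]
The function $D$ obeys the triangle inequality. The construction commutes with
translations, and $W(z)$ and $\hat z$ are determined by the weights in
$z+[-k,k]^d$.

\begin{lma}\label{lma:moment}
$\E[W(0)^p]<\infty$.
\end{lma}

\begin{proof}
If $W(0)>Nt$, then each of the $k$ surfaces has an edge of weight greater than
$t$. The $2k$ numbers $-j$ and $k+1-j$ are distinct, so a vertex, and hence an
edge, belongs to at most $d$ of the surfaces. At least $k/d=2d\nu$ edges of the
box therefore have weight greater than $t$. Consequently
\[
\Pr(W(0)>Nt)\le2^N\Pr(\tau_e>t)^{2d\nu}=2^N\Pr(Y>t)^\nu
\le2^N\E[Y^\alpha]^\nu\,t^{-\alpha\nu},
\]
and $\alpha\nu>p$.
\end{proof}

\begin{lma}\label{lma:link}
The shells of neighboring vertices intersect. Moreover, for all $y,z\in\Z^d$,
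\begin{equation}\label{eq:compare}
D(y,z)\le T(y,z)+W(y)+W(z).
\end{equation}
\end{lma}

\begin{proof}
Write the cubes chosen at $y$ and $z$ as $\prod_iI_i$ and $\prod_iI_i'$. Suppose
first that they intersect, as they do when $y$ and $z$ are neighbors. All the
intervals have the same length, so $I_1\cap I_1'$ contains an endpoint of
$I_1$, and $I_2\cap I_2'$ contains an endpoint of $I_2'$. A common point of the
cubes with these first two coordinates lies on both shells. Thus
$D(y,z)\le W(y)+W(z)$.

If the cubes are disjoint, then every path from $y$ to $z$ meets both shells.
Joining it to $\hat y$ and $\hat z$ within the shells costs at most
$W(y)+W(z)$.
\end{proof}

\subsection{Corner-to-corner travel times}

Let $y_0,\dots,y_n$ be a lattice path. Moving from $\hat y_0$ to $\hat y_n$
within the shells of its vertices, we find that
\begin{equation}\label{eq:string}
D(y_0,y_n)\le W(y_0)+\dots+W(y_n).
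\end{equation}
This has two consequences.

\begin{lma}\label{lma:limit}
For every $v\in\Z^d$, we have $D(0,nv)/n\to\mu(v)$ in probability and in $L^1$.
\end{lma}

\begin{proof}
We have $|D(0,z)-T(0,z)|\le T(0,\hat0)+T(z,\hat z)$, and the law of the finite
variable $T(z,\hat z)$ does not depend on $z$. So~\eqref{eq:mu} gives
convergence in probability. By~\eqref{eq:string} and Lemma~\ref{lma:moment},
the sequence is bounded in $L^p$, and hence uniformly integrable.
\end{proof}

The second consequence bounds the cost of moving an endpoint. Put
$A:=4(\E[W(0)]+1)$ and
\[
R_x(u):=\max\bigl\{D(u,y)+W(y):\|y-u\|\le x\bigr\}.
\]

\begin{lma}\label{lma:R}
For all $u\in\Z^d$ and $x\ge1$, we have $\Pr(R_x(u)>Ax)\le Cx^{-q}$.
\end{lma}

\begin{proof}
Given $y$ with $\|y-u\|\le x$, fix a lattice path $y_0,\dots,y_n$ from $u$ to
$y$ with $n=\|y-u\|$. It has at most $2x$ vertices, and
$D(u,y)+W(y)\le2\sum_iW(y_i)$ by~\eqref{eq:string}. Since
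$\|y_i-y_j\|=|i-j|$, the variables $W(y_i)$ with $i$ in one residue class
modulo $2dk+1$ depend on disjoint boxes. By~\eqref{eq:sum}, the sum
$\sum_iW(y_i)$ exceeds $2x(\E[W(0)]+1)$ with probability at most $Cx^{-p/2}$.
There are at most $(3x)^d$ choices of $y$, and $d-p/2=-q$.
\end{proof}

\section{Deviations below the time constant}\label{sec:below}

We cut a path into pieces that start in distinct blocks. A single piece is
unlikely to be much faster than $\mu$ predicts, and a counting argument shows
that no path has many such pieces.

\begin{proof}[Proof of Theorem~\ref{teo:below}]
If $\kappa=0$, then $\mu\equiv0$ and the event is empty, so let $\kappa>0$. Use
the shells with $q=1$. Fix $\delta\in(0,\frac1{2d})$ with
$4d\kappa\delta\le\eps$, and an integer $K$ with $\delta\kappa K>2dA$. For an
integer $m$ to be chosen, partition $\Z^d$ into the blocks
$B_a:=ma+\{0,\dots,m-1\}^d$, $a\in\Z^d$. Call $a$ \emph{fast} if, for some $b$
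with $|b-a|=K$, there is a path from $B_a$ to $B_b$ inside
$\bigcup_{|c-a|\le K}B_c$ of weight less than $(1-\delta)m\mu(b-a)$. The
probability $\rho_m$ of this event does not depend on $a$.

We first show that $\rho_m\to0$. For $y\in B_a$ and $y'\in B_b$, the triangle
inequality and~\eqref{eq:compare} give
\[
T(y,y')\ge D(ma,mb)-R_{dm}(ma)-R_{dm}(mb).
\]
Since $2dA<\delta\kappa K\le\delta\mu(b-a)$, Lemmas~\ref{lma:limit}
and~\ref{lma:R} show that the right-hand side is at least
$(1-\delta)m\mu(b-a)$ with probability tending to one. The number of choices
of $b$ does not depend on $m$, so indeed $\rho_m\to0$. Put $L:=(2K+1)^d$, and
fix $m$ so that $2L\rho_m^{\delta/L}\le1/2$.

A \emph{chain} of length $n$ is a sequence of distinct points
$0=a_0,a_1,\dots,a_n$ with $|a_{i+1}-a_i|=K$. Call it \emph{bad} if at least
$\delta n$ of $a_0,\dots,a_{n-1}$ are fast. In that case at least $\delta n/L$
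of these fast points lie in a single coset of $(2K+1)\Z^d$. Distinct points of
one coset are fast independently, since the events involve disjoint sets of
edges. Summing over at most $L^n$ chains and $2^n$ sets of indices, we see that
a bad chain of length $n$ exists with probability at most
$(2L\rho_m^{\delta/L})^n\le2^{-n}$. Now let $|z|>Km$. Outside an event of
probability at most $4\cdot2^{-|z|/(Km)}$,
\begin{equation}\label{eq:nobad}
\text{no chain of length at least }|z|/(Km)-1\text{ is bad.}
\end{equation}

Assume~\eqref{eq:nobad}, and let $\Gamma$ be any path from $0$ to $z$. Set
$a_0=0$. Given $a_i$, follow $\Gamma$ from its \emph{last} visit to $B_{a_i}$
until it first enters a block $B_b$ with $|b-a_i|=K$. Call this piece
$\Gamma_i$ and set $a_{i+1}=b$. If no such block is entered, stop and set
$n=i$. The last visits to $B_{a_0},B_{a_1},\dots$ occur in strictly increasing
order, so the $a_i$ form a chain and the pieces do not overlap in time. The
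stopping rule gives $|z-ma_n|\le Km$. As $|a_n|\le Kn$, it follows that
$n\ge|z|/(Km)-1$, so the chain is not bad.

By~\eqref{eq:norm}, each of the numbers $\mu(a_{i+1}-a_i)$ lies between
$\kappa K$ and $d\kappa K$. Those with $a_i$ fast therefore make up at most a
fraction $d\delta$ of their sum. For all other $i$ we have
$T(\Gamma_i)\ge(1-\delta)m\mu(a_{i+1}-a_i)$. Hence
\begin{align*}
T(\Gamma)&\ge(1-\delta)(1-d\delta)\,m\sum_{i<n}\mu(a_{i+1}-a_i)
\ge(1-2d\delta)\,\mu(ma_n)\\
&\ge\mu(z)-\tfrac12\eps\|z\|-d\kappa Km.
\end{align*}
For all but finitely many $z$, \eqref{eq:nobad} thus implies that
$T(0,z)\ge\mu(z)-\eps\|z\|$. Since $|z|\ge\|z\|/d$, this proves the theorem,
the remaining $z$ being covered by enlarging $M$.
\end{proof}

\section{Deviations above the time constant}\label{sec:above}

We first prove the estimate for $D$, where the tail of $Y$ does not appear.

\begin{prop}\label{prop:above}
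For every $\eps>0$ there is $C$ such that, for all $z\in\Z^d$ and all positive
$x\ge\|z\|$,
\[
\Pr\bigl(D(0,z)-\mu(z)>\eps x\bigr)\le Cx^{-q}.
\]
\end{prop}

\begin{proof}
Put $\delta:=\eps/(2\kappa+2A+2)$. Choose a finite set $U$ of rational points
of the $\ell^1$ unit sphere such that every point of the sphere is within
$\ell^1$-distance $\delta$ of $U$. By Lemma~\ref{lma:limit} there is an integer
$h\ge1$ such that $hU\subset\Z^d$ and $\E[D(0,v)]<\mu(v)+\delta h$ for all
$v\in hU$.

For integers $r\ge h+k$ and $v\in hU$, let $D_r(y,y+v)$ be defined like
$D(y,y+v)$, but using only paths in the box $y+[-r,r]^d$. It is determined by
the weights in that box. The box contains the shells along a shortest lattice
path from $y$ to $y+v$, so the bound~\eqref{eq:string} for that path holds for
$D_r$ as well. Thus $D_r(0,v)$ has finite $p$th moment. It decreases to
$D(0,v)$ as $r\to\infty$, so we can fix $r$ with
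\[
\E[D_r(0,v)]<\mu(v)+\delta h\qquad\text{for all }v\in hU.
\]

By enlarging $C$ we may assume that $x\ge h/\delta$. Let
$n:=\lfloor\|z\|/h\rfloor$. By the choice of $U$, some $v\in hU$ satisfies
$\|z-nv\|\le\delta\|z\|+h\le2\delta x$. Then
\[
D(0,z)\le\sum_{i=1}^nD_r\bigl((i-1)v,iv\bigr)+R_{2\delta x}(nv).
\]
The terms of the sum have a common law, and are independent within each residue
class modulo $2r+1$. The mean of the sum is at most
$\mu(nv)+\delta nh\le\mu(z)+(2\kappa+1)\delta x$. By~\eqref{eq:sum} and
Lemma~\ref{lma:R}, outside an event of probability at most $Cx^{-q}$ we have
\[
D(0,z)\le\mu(z)+(2\kappa+1)\delta x+\delta x+2A\delta x=\mu(z)+\eps x.
\]
Since $U$ is finite, one constant $C$ serves for all $z$.
\end{proof}

It remains to pay for the passage from each endpoint to its corner. This is
done with the disjoint paths of Cox and Durrett~\cite{CD}.

\begin{proof}[Proof of Theorem~\ref{teo:above}]
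The points $0$ and $\ebf_1$ are joined by $2d$ edge-disjoint paths with at most
nine edges each. These are the edge itself, the $2d-2$ paths
$0,\pm\ebf_i,\ebf_1\pm\ebf_i,\ebf_1$ with $i\ge2$, and the polygonal path
through $0$, $-\ebf_1$, $-\ebf_1+2\ebf_2$, $2\ebf_1+2\ebf_2$, $2\ebf_1$,
$\ebf_1$. If $T(0,\ebf_1)>9t$, then each of them has an edge of weight greater
than $t$, so
\[
\Pr\bigl(T(0,\ebf_1)>9t\bigr)\le\bigl(9\,\Pr(\tau_e>t)\bigr)^{2d}
=9^{2d}\,\Pr(Y>t).
\]
Now $T(z,\hat z)$ is at most the sum of $T(u,u')$ over the $N$ edges $\{u,u'\}$
of $z+[-k,k]^d$. Therefore
\[
\Pr\bigl(T(z,\hat z)>\eps x/3\bigr)\le9^{2d}N\,\Pr\bigl(Y>\eps x/(27N)\bigr).
\]
Since $T(0,z)\le T(0,\hat0)+D(0,z)+T(z,\hat z)$, the theorem follows from this
bound and Proposition~\ref{prop:above}, applied with $\eps/3$.
\end{proof}

\section{Proof of the strong law}\label{sec:HRE}

The final summation is the same as in~\cite{A}.

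\begin{proof}[Proof of Theorem~\ref{teo:HRE}]
The number of points with $\|z\|=n$ lies between two positive multiples of
$n^{d-1}$. Comparison with $\E[Y^\alpha]=\alpha\int_0^\infty
t^{\alpha-1}\Pr(Y>t)\,dt$ thus shows that, for each $c>0$,
\begin{equation}\label{eq:Ysum}
\E[Y^\alpha]<\infty\quad\Longleftrightarrow\quad
\sum_{z\ne0}\|z\|^{\alpha-d}\,\Pr(Y>c\|z\|)<\infty.
\end{equation}
Suppose that $\E[Y^\alpha]<\infty$. Theorems~\ref{teo:below}
and~\ref{teo:above}, the latter with $x=\|z\|$ and $q=\alpha+1$, give
\[
\Pr\bigl(|T(0,z)-\mu(z)|>\eps\|z\|\bigr)
\le Me^{-\gamma\|z\|}+M\,\Pr(Y>\|z\|/M)+M\|z\|^{-\alpha-1}.
\]
All three terms are summable against $\|z\|^{\alpha-d}$, the middle one
by~\eqref{eq:Ysum}.

Conversely, for $z\ne0$ we have $T(0,z)\ge Y$ and $\mu(z)\le\kappa\|z\|$, so
\[
\Pr\bigl(|T(0,z)-\mu(z)|>\eps\|z\|\bigr)\ge\Pr\bigl(Y>(\kappa+\eps)\|z\|\bigr).
\]
If the series in the theorem converges, then $\E[Y^\alpha]<\infty$
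by~\eqref{eq:Ysum}.
\end{proof}

\appendix
\section{The hypothesis and the error term in Theorem~\ref{teo:above}}

Let $N_j$ be the number of edges in $[-j,j]^d$, and define $\pi_1:=1/2$ and
$\pi_{j+1}:=\pi_j^{2N_j}$. Given positive numbers $t_j$ increasing strictly to
infinity, let $\tau_e$ take values in $\{0,t_1,t_2,\dots\}$, with
$\Pr(\tau_e\ge t_j)=\pi_j$. Put $n_j:=\lfloor jt_j/(\kappa+2)\rfloor$, fix any
$M$, and let $j$ be large. If every edge of $[-j,j]^d$ has weight at least
$t_j$, then $T(0,n_j\ebf_1)\ge jt_j\ge(\kappa+2)n_j$. Also, $n_j/M\ge t_j$.
Hence
\[
\Pr\bigl(T(0,n_j\ebf_1)-\mu(n_j\ebf_1)>n_j\bigr)\ge\sqrt{\pi_{j+1}},
\qquad\text{while}\qquad\Pr(Y>n_j/M)\le\pi_{j+1}.
\]
So the inequality of Theorem~\ref{teo:above}, with $\eps=1$, $z=n_j\ebf_1$ and
$x=n_j$, fails for large $j$ whenever its error term is $O(\pi_{j+1})$.

First take $t_j=1/\pi_{j+1}$. Then $n_j^{-q}\le\pi_{j+1}$ for all $q\ge1$ and
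large $j$. The moment hypothesis therefore cannot be dropped.

Next take $t_j=1/\pi_j$. Then $\E[Y^{1/2}]\le\sum_j\pi_j^{1/2}<\infty$. Since
$\pi_j\le2^{-j}$ and $N_j$ grows polynomially, for every $\gamma>0$ and large
$j$ we have
\[
\gamma n_j\ge1/\pi_j\ge2N_j\log(1/\pi_j)=\log(1/\pi_{j+1}).
\]
Thus $Mx^{-q}$ cannot be replaced by $Me^{-\gamma x}$, even under the moment
hypothesis.

\end{document}
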